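\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\Pinf}{\mathcal{P}_\infty}
\newcommand{\TP}{T_{\mathfrak{P}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Hecke Eigenspaces of Drinfeld Cusp Forms]{Hecke Eigenspaces of Drinfeld Cusp Forms of Level $T$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Meemark which
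describes the eigenvalues and eigenspaces of the degree one Hecke
operators on Drinfeld cusp forms for $\Gamma(T)$ of weight
$k\le q$. A cusp form is written as a vector of polynomials on
$\F_q$, and the Hecke operator becomes a diagonal matrix plus an
operator which lowers degrees. Their theorem for $\Gamma_1(T)$ is
the case of constant polynomials. We also obtain the characteristic
polynomial for $\Gamma(T)$, and show that diagonalizability fails
there in every weight $3\le k\le q$.
\end{abstract}

\maketitle

\section{Introduction}

Classical cusp forms admit a basis of eigenforms for the Hecke
operators away from the level, thanks to the Petersson inner
product. For the Drinfeld modular forms of Goss \cite{Gos80} no such
tool is available, and a Hecke operator may have nontrivial Jordan
blocks. Finding its eigenvalues and finding its eigenspaces are
therefore separate problems.

Teitelbaum \cite{Tei91} identified Drinfeld cusp forms with harmonic
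cocycles on a tree, and B\"ockle \cite{Boc02} expressed the Hecke
operators in these terms. On this basis Li and Meemark \cite{LM08}
solved both problems for level $T$, primes of degree one and weights
$2\le k\le q$. They diagonalized the operators for $\Gamma_1(T)$
\cite[Theorem 6]{LM08}. Their main theorem
\cite[Theorem 17, which includes Theorem 15]{LM08} says that
$\Gamma(T)$ has the same eigenvalues, and gives equations for each
eigenspace. The eigenvalues are obtained by a nested induction, in
which relations are substituted into one another and the resulting
multiple sums are evaluated. Two further rounds of substitution
produce the eigenspaces.

Later, Bandini and Valentino \cite{BV18} compared the same two
groups for the operator $U_T$. Closer to our method is the work of
Hattori \cite{Hat22, Hat26}. He compared Hecke eigenvalues and their
multiplicities in towers of groups of type $\Gamma_1$, using the
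fact that the group ring of a $p$-group is local in characteristic
$p$.

The aim of this paper is to prove the theorem of Li and Meemark
without the induction and without evaluating the multiple sums. We
keep their coordinates, which are $k-1$ functions on $\F_q$, but
regard these functions as polynomials. The Hecke operator is then a
diagonal matrix plus an operator which lowers degrees. So it is
triangular, and its eigenvalues can be read off. This is an
elementary instance of the principle used by Hattori, the $p$-group
now being $\Gamma_1(T)/\Gamma(T)$. The eigenspaces come from a
one-line factorization, the usual Schur complement of linear algebra.
No result of \cite{LM08} is assumed. In particular we prove the
formula for the Hecke action, which is stated there without the
details of its derivation.

Section 2 collects the facts we need about harmonic cocycles, and
Section 3 computes the Hecke action. The theorems for $\Gamma_1(T)$
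and $\Gamma(T)$ are proved in Sections 4 and 5. Section 6, which is
not needed for those proofs, contains examples and extends to all
$3\le k\le q$ the nondiagonalizability proved in \cite{LM08} for
$k=3,4,5$.

\section{Cusp Forms and Harmonic Cocycles}

Let $\F$ be the field with $q$ elements and $p$ its characteristic.
Put $A=\F[T]$, $K=\F(T)$ and $K_\infty=\F((1/T))$. Let $\Oi$ be the
valuation ring of $K_\infty$, $\Pinf$ its maximal ideal, and $\Ci$
the completed algebraic closure of $K_\infty$. The subgroups
$\Gamma(T)$ and $\Gamma_1(T)$ of $\GL_2(A)$ consist of the matrices
congruent modulo $T$ to $\sm1001$ and to $\sm1{*}01$, respectively.
Throughout the paper
\[
2\le k\le q \quad\text{and}\quad n=k-2 .
\]

Let $\mathcal T$ be the Bruhat--Tits tree of $\PGL_2(K_\infty)$. As
usual, we identify a directed edge with the ball in
$\mathbb P^1(K_\infty)$ formed by the ends to which it points. Then
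$\GL_2(K_\infty)$ acts on edges by fractional linear transformations,
and the opposite edge $\bar e$ is the complement of $e$. The edges
leaving the standard vertex are
\[
\gamma_r=r+\Pinf\quad(r\in\F),\qquad
\gamma_\infty=\mathbb P^1(K_\infty)\smallsetminus\Oi .
\]

Let $V$ be the space of homogeneous polynomials of degree $n$ in
$\Ci[X,Y]$. For $Q\in V$ and $g=\sm abcd$ write
$Q\circ g=Q(aX+bY,cX+dY)$. Let $\Gamma$ be $\Gamma(T)$ or
$\Gamma_1(T)$. A \emph{harmonic cocycle of weight $k$ for $\Gamma$}
is a map $\bc$ from directed edges to $\Hom(V,\Ci)$ such that, for
all edges $e$ and all $Q\in V$,
\begin{itemize}
\item[(a)] $\sum_{r\in\mathbb P^1(\F)}\bc(g\gamma_r)=0$ for
$g\in\GL_2(K_\infty)$;
\item[(b)] $\bc(\bar e)=-\bc(e)$;
\item[(c)] $\bc(ge)(Q)=\bc(e)(Q\circ g)$ for $g\in\Gamma$.
\end{itemize}
By \cite[Theorem 16]{Tei91}, the residue map identifies the space
$S_{k,m}(\Gamma)$ of Drinfeld cusp forms of weight $k$ and type $m$
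with the space of these cocycles. The type plays no role, since
$\det\Gamma=1$.

We use two more standard facts from \cite{Tei91} (see also
\cite[\S5]{Boc02}). First, $\dim S_{k,m}(\Gamma)=(k-1)(g_\Gamma+h_\Gamma-1)$,
where $g_\Gamma$ is the genus and $h_\Gamma$ the number of cusps.
Both of our groups have genus $0$. The dimension is $k-1$ for
$\Gamma_1(T)$, which has two cusps, and $(k-1)q$ for $\Gamma(T)$,
which has $q+1$. Second, a cocycle is determined by its values on
the edges with trivial stabilizer in $\Gamma$. For $\Gamma(T)$ these
are, up to orientation, the $\Gamma(T)$-translates of the
$\gamma_r$, $r\in\mathbb P^1(\F)$. By (a), the value at
$\gamma_\infty$ is determined by the others.

Following \cite{LM08}, we attach to $\bc\in S_{k,m}(\Gamma(T))$ the
functions
\[
Z_j(r)=\bc(\gamma_r)\bigl((X-rY)^jY^{n-j}\bigr)
\qquad(r\in\F,\ 0\le j\le n).
\]
By the two facts above, $\bc\mapsto Z=(Z_0,\dots,Z_n)$ is an
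isomorphism onto the space of all $(n+1)$-tuples of functions
$\F\to\Ci$. We identify $\bc$ with the column vector $Z$.

\section{Hecke Operators}

Let $\mathfrak P=(P)$, where $P=1+\alpha T$ with
$\alpha\in\F^\times$, and put $t=1-P$. For both groups the Hecke
operator $\TP$ is defined by the matrices
\[
\delta_\infty=\sm P001,\qquad \delta_b=\sm1{-bt}0P\quad(b\in\F).
\]
Write $\delta^*=P\delta^{-1}$. In the normalization of \cite{Boc02}
and \cite{LM08}, the action on cocycles is
\begin{equation}\label{def}
\TP\bc(e)(Q)=\sum_{b\in\mathbb P^1(\F)}\bc(\delta_be)(Q\circ\delta_b^*).
\end{equation}

To express this in terms of $Z$, let $\kappa_i(x)=x^i$ for $x\in\F$
and $|i|\le n$, with the conventions $\kappa_0(0)=1$ and
$\kappa_i(0)=0$ for $i\ne0$. Since $n\le q-2$,
\begin{equation}\label{zero}
\sum_{x\in\F}\kappa_i(x)=0 .
\end{equation}
Define operators $L_i$ on functions $f:\F\to\Ci$ by
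\[
L_if(r)=\sum_{b\in\F}\kappa_i(b-r)f(b)=\sum_{x\in\F}\kappa_i(x)f(r+x).
\]
For $0\le j,u\le n$ define $\beta_{ju}$ and $a_{ju}$ in $A$ by
\[
(1+x)^j(1+tx)^{n-j}=\sum_{u=0}^n\beta_{ju}x^u,\qquad
a_{ju}=\tbinom juP^{n-j}-\beta_{ju},
\]
and put
\[
\lambda_j(P)=\beta_{jj}=\sum_{l=0}^j\tbinom jl\tbinom{k-2-j}l(1-P)^l .
\]

\begin{prop}\label{formula}
On $S_{k,m}(\Gamma(T))$ we have $\TP=\Lambda+N$, where
\[
\Lambda=\mathrm{diag}\bigl(\lambda_0(P),\dots,\lambda_n(P)\bigr),
\qquad N=\bigl(a_{ju}L_{j-u}\bigr)_{0\le j,u\le n}.
\]
\end{prop}

\begin{proof}
We evaluate the terms of \eqref{def} for $e=\gamma_r$, $r\in\F$, and
$Q=(X-rY)^jY^{n-j}$.

Begin with $b=\infty$. We have
$\delta_\infty\gamma_r=Pr+\Oi=g\bar\gamma_\infty$ with
$g=\sm1{-rt}01\in\Gamma(T)$, and
$Q\circ(\delta_\infty^*g)=P^{n-j}Q$. Use
$\bc(\bar\gamma_\infty)=\sum_{b\in\F}\bc(\gamma_b)$ and expand the
powers of $X-rY=(X-bY)+(b-r)Y$. The term becomes
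\begin{equation}\label{first}
P^{n-j}\sum_{b\in\F}\bc(\gamma_b)(Q)
=\sum_{u=0}^n\tbinom juP^{n-j}L_{j-u}Z_u(r).
\end{equation}

Now let $b\in\F$. Put $W=X-bY$ and $s=b-r$, so that
$Q=(W+sY)^jY^{n-j}$. In the coordinates $(W,Y)$ the matrices
$\delta_b$ and $\delta_b^*$ are $\sm100P$ and $\sm P001$. For
$a\in\F$ let $g_a\in\Gamma(T)$ be the map $(W,Y)\mapsto(W,Y+atW)$.
In the coordinate $Y/W$ on the projective line, the edge
$\bar\gamma_b$ is $\Oi$. The $q$ edges $\gamma_v$ with
$v\in\mathbb P^1(\F)$, $v\ne b$, are the balls $-a+\Pinf$, where
$a=1/(b-v)$ runs through $\F$. As $P(-a+\Pinf)=at+\Oi$, we get
$\delta_b\gamma_v=g_a\bar\gamma_b$. Hence
\begin{equation}\label{edge}
\bc(\delta_b\gamma_v)(Q\circ\delta_b^*)
=-\bc(\gamma_b)\Bigl(\bigl((P+ast)W+sY\bigr)^j(Y+atW)^{n-j}\Bigr).
\end{equation}

If $b=r$, then by (a) the term we want is minus the sum of
\eqref{edge} over $a\in\F$. Here $s=0$, so \eqref{edge} is a
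polynomial in $a$ of degree at most $n$, and the sum vanishes by
\eqref{zero}.

If $b\ne r$, take $v=r$. Then $as=1$ and $P+ast=1$, so \eqref{edge}
equals $-\sum_u\beta_{ju}s^{j-u}Z_u(b)$. The sum of these terms over
$b\ne r$ is
\[
\beta_{jj}Z_j(r)-\sum_{u=0}^n\beta_{ju}L_{j-u}Z_u(r),
\]
where the first summand cancels the term $b=r$ of $L_0$. Adding
\eqref{first} completes the proof.
\end{proof}

Every function $\F\to\Ci$ is given by a unique polynomial in $r$ of
degree less than $q$. The degree of a vector $Z$ is the largest
degree of its entries. We say that an operator \emph{lowers degrees}
if it kills the constants and strictly decreases every positive
degree.

\begin{lem}\label{conv}
\begin{itemize}
\item[(1)] Each $L_i$ lowers degrees. Hence so does $N$.
\item[(2)] If $|i|,|j|,|i+j|\le n$, then $L_iL_j=J(i,j)L_{i+j}$, where
$J(i,j)=\sum_{y\in\F}\kappa_i(y)\kappa_j(1-y)\in\F$.
\end{itemize}
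\end{lem}

\begin{proof}
(1) By \eqref{zero},
$L_if(r)=\sum_x\kappa_i(x)\bigl(f(r+x)-f(r)\bigr)$.

(2) We have $L_iL_jf(r)=\sum_x\kappa(x)f(r+x)$ with
$\kappa(x)=\sum_y\kappa_i(y)\kappa_j(x-y)$. For $x\ne0$, replacing
$y$ by $xy$ gives $\kappa(x)=J(i,j)\kappa_{i+j}(x)$. Both sides sum
to zero over $\F$ by \eqref{zero}, so they also agree at $x=0$.
\end{proof}

\section{Cusp Forms for $\Gamma_1(T)$}

Let $\bc$ be a cocycle for $\Gamma_1(T)$. Condition (c) with
$g=\sm1r01$ gives $Z_j(r)=\bc(\gamma_0)(X^jY^{n-j})$ for all $r$.
Since $S_{k,m}(\Gamma_1(T))$ has dimension $n+1$, it is exactly the
space of constant vectors $Z$. Let $\bc_0,\dots,\bc_n$ be the
standard basis of this space. Thus $\bc_j(\gamma_0)(X^uY^{n-u})$ is
$1$ for $u=j$ and $0$ otherwise. As $N$ kills constant vectors, we
obtain

\begin{thm}[Li--Meemark \cite{LM08}]\label{gamma1}
Let $2\le k\le q$. For every $\mathfrak P=(P)$ with $\deg P=1$ and
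$P(0)=1$, we have $\TP\bc_j=\lambda_j(P)\bc_j$ for $0\le j\le k-2$.
Thus one basis of $S_{k,m}(\Gamma_1(T))$ diagonalizes all these
operators.
\end{thm}

\section{Cusp Forms for $\Gamma(T)$}

The vectors $r^d\bc_j$ with $0\le d<q$ and $0\le j\le n$ form a basis
of $S_{k,m}(\Gamma(T))$. By Proposition \ref{formula} and Lemma
\ref{conv}(1),
\[
\TP(r^d\bc_j)=\lambda_j(P)\,r^d\bc_j+(\text{terms of degree less than }d).
\]
If the basis is ordered by $d$, then $\TP$ is triangular, and its
diagonal consists of $q$ copies of
$\lambda_0(P),\dots,\lambda_n(P)$. This determines the eigenvalues.

Fix an eigenvalue $\lambda$ and let $I=\{i:\lambda_i(P)=\lambda\}$.
Let $E$ be the projection onto the coordinates in $I$. Let $D$ be
the diagonal matrix whose $l$th entry is $0$ for $l\in I$ and
$(\lambda-\lambda_l(P))^{-1}$ for $l\notin I$, so that
$D(\lambda-\Lambda)=1-E$. Since $ND$ lowers degrees, $(ND)^q=0$ and
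$1-ND$ is invertible. Put
\[
G=(1-ND)^{-1}N=\sum_{s=0}^{q-1}(ND)^sN .
\]
Then
\[
(1-ND)(\lambda-\Lambda-GE)=\lambda-\Lambda-N(1-E)-NE=\lambda-\TP ,
\]
and therefore
\begin{equation}\label{schur}
\TP Z=\lambda Z\quad\Longleftrightarrow\quad(\lambda-\Lambda)Z=GEZ .
\end{equation}
By Lemma \ref{conv}(2), the $(j,u)$ entry of $G$ is $C_{ju}L_{j-u}$
with $C_{ju}\in K$. Explicitly,
$C_{ju}=\sum_{s=0}^{q-1}C_{ju}^{(s)}$, where
\begin{equation}\label{const}
C_{ju}^{(0)}=a_{ju},\qquad
C_{ju}^{(s+1)}=\sum_{l\notin I}
\frac{a_{jl}\,J(j-l,l-u)}{\lambda-\lambda_l(P)}\,C_{lu}^{(s)} .
\end{equation}
Writing out the rows of \eqref{schur}, we arrive at the main theorem.

\begin{thm}[cf.\ {\cite[Theorems 15 and 17]{LM08}}]\label{main}
Let $2\le k\le q$, and let $\mathfrak P=(P)$ with $\deg P=1$ and
$P(0)=1$.
\begin{itemize}
\item[(1)] The characteristic polynomial of $\TP$ on
$S_{k,m}(\Gamma(T))$ is $\prod_{j=0}^{k-2}(x-\lambda_j(P))^q$.
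\item[(2)] Let $\lambda$ be one of the $\lambda_j(P)$, let
$I=\{i:\lambda_i(P)=\lambda\}$, and let $C_{ju}\in\F(T)$ be given by
\eqref{const}. A cusp form $\bc$ satisfies $\TP\bc=\lambda\bc$ if
and only if, for all $r\in\F$,
\begin{align}
0&=\sum_{u\in I}C_{iu}\sum_{b\in\F}\kappa_{i-u}(b-r)Z_u(b)
&&(i\in I),\label{cond}\\
Z_l(r)&=\sum_{u\in I}\frac{C_{lu}}{\lambda-\lambda_l(P)}
\sum_{b\ne r}(b-r)^{l-u}Z_u(b)&&(l\notin I).\label{rest}
\end{align}
\end{itemize}
Thus an eigenform is determined by the $Z_u$ with $u\in I$. These
are subject to \eqref{cond} and to no other condition, and the other
coordinates are given by \eqref{rest}.
\end{thm}

\begin{remark}
In \cite{LM08} the $Z_l$ with $l\notin I$ are found by a descending
recursion, which involves the $Z_u$ with $u\in I$ or $u>l$. Formula
\eqref{rest} is such a recursion in solved form. The inner sum in
\eqref{cond} is $\sum_{b\ne r}(b-r)^{i-u}Z_u(b)$ for $u\ne i$, and
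$\sum_{b\in\F}Z_i(b)$ for $u=i$. The corresponding display in
\cite{LM08} is printed with $b\ne r$ also for $u=i$, but the
derivation and the examples there use the full sum, as we do.
\end{remark}

\section{Examples}

Expanding $(r+x)^d$ and summing over $x$, we find for $0\le d<q$
that
\begin{equation}\label{monomial}
\begin{aligned}
L_{-i}\,r^d&=-\tbinom di\,r^{d-i}&&\text{if }1\le i\le n,\\
L_i\,r^d&=0&&\text{if }i\ge0\text{ and }i+d\le n.
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{(i)} $q\ge k=3$. The only eigenvalue is $1$, so
$D=0$ and $G=N$. We have $a_{00}=a_{01}=-t$ and $a_{10}=a_{11}=0$.
The eigenspace is therefore defined by $L_0Z_0+L_{-1}Z_1=0$. By
\eqref{monomial} the image of $L_{-1}$ has dimension $q-q/p$ and
contains the constants, which form the image of $L_0$. So the
eigenspace has dimension $q+q/p$.

\smallskip
\noindent\textbf{(ii)} $q\ge k=4$. Now $\lambda_0(P)=\lambda_2(P)=1$,
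$\lambda_1(P)=1+t=2-P$, and
\[
(a_{ju})=\begin{pmatrix}t^2-2t&-2t&-t^2\\-t&-2t&-t\\0&0&0\end{pmatrix}.
\]
The function $J$ is symmetric, with $J(0,i)=0$, $J(1,-1)=1$ and
$J(-1,-1)=-2$. For $\lambda=2-P$, formula \eqref{const} gives
$C_{11}=0$. Thus $Z_1$ is arbitrary, $Z_0=-2L_{-1}Z_1$ and $Z_2=0$,
and the eigenspace has dimension $q$. For $\lambda=1$ it gives
$C_{00}=-C_{02}=t^2-4t$, and the eigenspace is defined by
\[
L_0Z_0=L_{-2}Z_2,\qquad Z_1=L_1Z_0+L_{-1}Z_2 .
\]
Counting as in (i), its dimension is $q+2q/p$ for odd $p$ and
$q+q/2$ for $p=2$. The dimensions in (i) and (ii) agree with
\cite[\S9]{LM08}.

\smallskip
\noindent\textbf{(iii)} $q\ge k\ge3$. In every such weight one can
write down a Jordan chain of length two.

\begin{prop}
Let $3\le k\le q$ and let $\mathfrak P\ne(T)$ be a prime of degree
one. Then $\TP$ is not diagonalizable on $S_{k,m}(\Gamma(T))$.
\end{prop}

\begin{proof}
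Let $p^e$ be the largest power of $p$ with $p^e\le n$. For
$1\le u\le n$ the rational number $(-1)^up^e/u$ is $p$-integral; let
$z_u\in\F_p$ be its reduction. Put $z_0=0$ and $Z_u(r)=z_ur^u$. By
Proposition \ref{formula} and \eqref{monomial},
\begin{equation}\label{chain}
(\TP Z)_j(r)=r^j\sum_{u=j}^n\tbinom uj\beta_{ju}z_u .
\end{equation}

Suppose $j\ge1$, and regard the $\beta_{ju}$ for the moment as
elements of $\mathbb Z[t]$. In the identity
\[
\sum_{u=1}^n\beta_{ju}x^{u-1}=\frac{(1+x)^j(1+tx)^{n-j}}x-\frac1x,
\]
expand both sides in powers of $1+x$ and compare the coefficients of
$(1+x)^{j-1}$. The first fraction contributes nothing, and
$-1/x=\sum_{i\ge0}(1+x)^i$. Hence
\[
\sum_{u=j}^n(-1)^{u-j}\tbinom{u-1}{j-1}\beta_{ju}=1 .
\]
Multiply by $(-1)^jp^e/j$, use
$\frac1j\binom{u-1}{j-1}=\frac1u\binom uj$, and reduce modulo $p$.
This shows that the sum in \eqref{chain} is $z_j$, so
$(\TP Z)_j=Z_j$.

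For $j=0$ the sum in \eqref{chain} is
$\rho=\sum_{u=1}^n\binom nuz_ut^u$. By Lucas' theorem, the
coefficient of $t^{p^e}$ in $\rho$ is, up to sign, the leading digit
of $n$ in base $p$. As $t$ is transcendental over $\F$, it follows
that $\rho\ne0$. Therefore $(\TP-1)Z=\rho\,\bc_0\ne0$, while
$(\TP-1)^2Z=0$ because $\lambda_0(P)=1$.
\end{proof}

\end{document}
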